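\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathcal{N}}
\newcommand{\seqsf}{\nat^{<\omega}}
\newcommand{\seqsi}{\nat^{\omega}}
\newcommand{\den}[1]{[\![#1]\!]}

\title{Better Quasi-Ordered Constraint Systems\\ via Longest Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symbolic algorithms for infinite-state systems often owe their termination to a well quasi-ordering on constraints. Abdulla and Nyl\'en obtain such orderings for several compact constraint systems from one theorem: finite domains are {\em better quasi-ordered}, and better quasi-ordering passes to words, multisets, and arbitrary sets. The difficult case is that of words, which is usually proved by constructing a minimal bad array. We give a short, self-contained proof of the whole theorem. For words, we take the longest prefixes which embed almost everywhere in their successors, and observe that if all of them were proper then they could be made longer. The only tool is a nonprincipal ultrafilter on the natural numbers. We then derive the applications to existential zones, broadcast protocols, lossy channel systems, and integral relational automata. The first and the last of these need a restriction on constants, which we make explicit.
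\end{abstract}

\section{Introduction}
A model checker for an infinite-state system handles sets of states through finite descriptions, called {\em constraints}. Backward reachability analysis terminates if entailment is a {\em well quasi-ordering (wqo)} on the constraints \cite{ACJT00}. Compact constraints are typically disjunctions of simpler ones, and disjunction does not preserve wqo. Abdulla and Nyl\'en \cite{AN04} overcome this by working with Nash-Williams' {\em better quasi-orderings (bqos)}. Their main theorem \cite[Theorem~4.1]{AN04} says that bqos are wqos, that finite domains are bqos, and that bqos are closed under forming words, multisets, and sets. All their bqo results, including the one on {\em existential zones}, are derived from it.

Almost all the difficulty of the theorem lies in closure under words, known as the {\em generalized Higman theorem}. In \cite{AN04} this is deduced from a stronger result, Nash-Williams' theorem on infinite sequences \cite{NW68}, which is quoted without proof.

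In this paper, we prove all parts of the main theorem from the definitions. The idea can already be seen for Higman's lemma \cite{Hig52}. Given words $w_0,w_1,\ldots$ over a wqo, choose a prefix $p_i$ of each $w_i$, so that every $p_i$ embeds in $p_j$ for almost all $j$, in the sense of an ultrafilter. The empty prefixes are such a choice, and so is the pointwise longest of all such choices. If none of the longest prefixes is a whole word, then each $p_i$ is followed by a letter $a_i$. Almost every $a_i$ lies below almost every $a_j$, so almost all the prefixes can be extended, which is absurd. We show that the same argument works on an arbitrary barrier.

\paragraph{Related Work}
The classical proofs of the generalized Higman theorem use the minimal bad array technique of \cite{NW65b,NW68}. The simplest complete proof known to us is Marcone's \cite{Mar96}, which needs only a {\em locally} minimal bad array. It has three ingredients: (i) the partition theorem for barriers \cite{NW65a}, with its corollary on perfect subarrays; (ii) the existence of a locally minimal bad array; and (iii) the removal of one letter from each word. In (ii), the array is built by an infinite sequence of dependent minimal choices. One checks that the limit is a bad array on a barrier, and proves minimality by splicing two arrays with different domains.

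Our proof keeps (i), which is Lemma~\ref{partition:lemma} below, and has a one-letter step like (iii). Ingredient (ii) is replaced by a pointwise maximum, taken on the given barrier over the finitely many prefixes of each word.

Pakhomov and Sold\`a \cite{PS25} also avoid minimal bad arrays. They analyze a transfinite hierarchy of iterated ideals and their prime factors. Their proof is much longer, but can be carried out in the weak theory $\mathsf{ATR}_0$, which we do not claim for ours.

The closest use of prefixes that we know is by Dasilva Barbosa \cite{Das21}. To construct Borel colourings, he repeatedly cuts each word of a bad sequence down to its longest prefix embedding in the next word, passes to a limit, and reads off the letters which follow the prefixes. That work takes the generalized Higman theorem as known.

Proving partition theorems with trees which branch along an ultrafilter is a standard method \cite{Lou76,Tod10}. Our argument for sets is the classical one \cite{NW65b,Mar01}, and our encoding of markings is the region construction of \cite{AD94,AJ98}. The contribution of this paper is the argument for words.

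\paragraph{Outline}
Section~\ref{constraints:section} recalls constraints. Section~\ref{basics:section} defines bqos and proves the one lemma we need, and Section~\ref{application:section} proves the main theorem. The remaining sections are not needed for that proof. Sections~\ref{zones:section}--\ref{ira:section} derive the applications, and Section~\ref{conclusion:section} concludes.

\section{Constraints and WQOs}
\label{constraints:section}
A {\em quasi-ordering} $(A,\preceq)$ is a set with a reflexive and transitive relation. It is a {\em wqo} if every infinite sequence $a_0,a_1,\ldots$ in $A$ has $a_i\preceq a_j$ for some $i<j$.

A {\em constraint system} over a set $\Gamma$ of configurations assigns a set $\den{\phi}\subseteq\Gamma$ to each of its constraints $\phi$. It is quasi-ordered by {\em entailment}: $\phi_1\preceq\phi_2$ means $\den{\phi_2}\subseteq\den{\phi_1}$. When we call a constraint system wqo or bqo, we refer to this ordering.

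\section{Basics of BQOs}
\label{basics:section}
Let $\nat$ be the set of natural numbers. We write $\seqsf$ for the finite, and $\seqsi$ for the infinite, strictly increasing sequences over $\nat$. For $X\in\seqsi$, we write $X'$ for $X$ without its first element. Prefixes and subsequences need not be proper, and juxtaposition denotes concatenation.

\paragraph{Patterns}
A {\em barrier} is an infinite set $\beta\subseteq\seqsf$ such that no member of $\beta$ is a proper subsequence of another, and every $X\in\seqsi$ has a prefix in $\beta$. This prefix is unique and nonempty, and we denote it by $X|\beta$. An {\em $A$-pattern} is a map $f:\beta\to A$ on a barrier. We abbreviate $f(X|\beta)$ to $f(X)$. The pattern is {\em good} if $f(X)\preceq f(X')$ for some $X\in\seqsi$, and $(A,\preceq)$ is a {\em bqo} if all $A$-patterns are good.\footnote{In \cite{AN04}, goodness is stated for pairs $s,t\in\beta$ such that $s$ without its first element is a proper prefix of $t$. If $\beta$ has no member of length one, these are exactly the pairs $X|\beta$, $X'|\beta$. By (B2), every pattern can be regarded as a pattern on such a barrier, so the two definitions of bqo agree.}
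We use two standard observations.
\begin{itemize}
\item[(B1)]
If $A$ is bqo, then an $X$ with $f(X)\preceq f(X')$ can be found among the subsequences of any given $Y\in\seqsi$. To see this, restrict $f$ to the subsequences of $Y$ and rename the elements of $Y$ as $0,1,2,\ldots$
\item[(B2)]
The set $\beta^+=\{nt\mid t\in\beta,\ n<\min t\}$ is a barrier, and $X|\beta^+$ determines both $X|\beta$ and $X'|\beta$. Indeed, if $nt\in\beta^+$ is a subsequence of $mu\in\beta^+$, then $t$ is a subsequence of $u$, so $t=u$ and $n=m$. Each $X$ has the prefix $nt$ with $n=\min X$ and $t=X'|\beta$. Finally, $X|\beta$ is a proper prefix of $nt$, since otherwise it would properly contain $t$.
\end{itemize}

\paragraph{Large Sets}
Fix a nonprincipal ultrafilter on $\nat$. A property holds for {\em almost all} $n$ if the numbers which have it form a set in the ultrafilter. We call a nonempty set $K\subseteq\seqsf$ {\em large} if
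\begin{itemize}
\item $K$ is closed under taking subsequences, and
\item for each $r\in K$, we have $rn\in K$ for almost all $n$.
\end{itemize}
Let $[K]$ be the set of those $X\in\seqsi$ whose finite prefixes all lie in $K$. The following facts are immediate. The set $\seqsf$ is large, and so is the intersection of two large sets. If $K$ is large, then each $r\in K$ extends to some $X\in[K]$, and $[K]$ is closed under taking infinite subsequences. In particular, $X\in[K]$ implies $X'\in[K]$.

\begin{lemma}
\label{partition:lemma}
Let $f:\beta\to A$ be a pattern.
\begin{enumerate}
\item If $A$ is finite, then there is a large $K$ such that $f$ is constant on $[K]$.
\item If $A$ is bqo, then there is a large $K$ such that $f(X)\preceq f(X')$ for all $X\in[K]$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We give each $r\in\seqsf$ a colour $c(r)\in A$. If $r$ has a prefix $s\in\beta$, let $c(r)=f(s)$. Otherwise, let $c(r)$ be the value of $c(rn)$ for almost all $n$. This recursion is well-founded, because every $X\in\seqsi$ has a prefix in $\beta$. In both cases, $c(rn)=c(r)$ for almost all $n$.

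Let $K$ consist of those $r$ whose subsequences all have the colour of the empty sequence. Since each $r$ has only finitely many subsequences, $K$ is large. For $X\in[K]$, the value $f(X)=c(X|\beta)$ is the colour of the empty sequence.

2. By (B2), the truth value of $f(X)\preceq f(X')$ is a pattern on $\beta^+$. By part~1, it is constant on $[K]$ for some large $K$. By (B1), applied to any $Y\in[K]$, the constant is ``true''.
\end{proof}

\section{Application of BQOs}
\label{application:section}
A quasi-ordering $(A,\preceq)$ induces the following three quasi-orderings.
\begin{itemize}
\item
On the set $A^*$ of finite words, $a_1\cdots a_m\preceq^* b_1\cdots b_n$ if there are $j_1<\cdots<j_m$ with $a_i\preceq b_{j_i}$ for all $i$.
\item
On the set $A^\oplus$ of finite multisets, $\preceq^\oplus$ is defined in the same way, except that the $j_i$ need only be distinct.
\item
On the powerset $\mathcal{P}(A)$, $B\sqsubseteq C$ if each element of $C$ is above some element of $B$.
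\end{itemize}
Notice that a prefix of a word is below that word, and that $u\preceq^* v$ and $a\preceq b$ together imply $ua\preceq^* vb$. The following is Theorem~4.1 of \cite{AN04}.

\begin{theorem}
\label{main:theorem}
\leavevmode
\begin{enumerate}
\item Every bqo is a wqo.
\item Every finite set is bqo under equality.
\item If $(A,\preceq)$ is bqo, so is $(A^*,\preceq^*)$.
\item If $(A,\preceq)$ is bqo, so is $(A^\oplus,\preceq^\oplus)$.
\item If $(A,\preceq)$ is bqo, so is $(\mathcal{P}(A),\sqsubseteq)$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. A sequence $a_0,a_1,\ldots$ is a pattern on the barrier of one-element sequences. Its goodness says that $a_i\preceq a_j$ for some $i<j$.

\medskip
2. With $K$ as in Lemma~\ref{partition:lemma}(1), any $X\in[K]$ has $f(X)=f(X')$.

\medskip
3. Let $f:\beta\to A^*$ be a pattern. Call $p:\beta\to A^*$ {\em admissible} if, for each $s\in\beta$, the word $p(s)$ is a prefix of $f(s)$ and there is a large set $K\ni s$ such that
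\[
p(s)\preceq^* p(X')\qquad\mbox{for all $X\in[K]$ which extend $s$.}
\]
We call $K$ a {\em witness} for $p$ at $s$. It remains a witness if we keep $p(s)$ and lengthen other values of $p$.

The pattern whose values are all empty is admissible. For each $s$, let $p(s)$ be the longest prefix of $f(s)$ which is the value at $s$ of some admissible pattern. A witness for that pattern at $s$ is also a witness for $p$ at $s$. Hence $p$ is itself admissible.

We claim that $p(s)=f(s)$ for some $s$. Otherwise, each $p(s)$ is followed in $f(s)$ by a letter $a(s)$. Lemma~\ref{partition:lemma}(2) gives a large set $L$ with $a(X)\preceq a(X')$ for all $X\in[L]$. Define
\[
q(s)=\begin{cases}p(s)\,a(s)&\mbox{if $s\in L$,}\\ p(s)&\mbox{if $s\notin L$.}\end{cases}
\]
Let $K$ be a witness for $p$ at $s$. If $s\notin L$, then $K$ is a witness for $q$ at $s$. If $s\in L$, then $K\cap L$ is one: whenever $X\in[K\cap L]$ extends $s$, we have $X'|\beta\in L$, and so
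\[
q(s)=p(s)\,a(s)\preceq^* p(X')\,a(X')=q(X').
\]
Thus $q$ is admissible. Since $[L]$ is nonempty, some $s\in\beta$ lies in $L$, and there $q(s)$ is longer than $p(s)$. This contradiction proves the claim.

Now take $s$ with $p(s)=f(s)$, a witness $K$ for $p$ at $s$, and an $X\in[K]$ extending $s$. Then $f(X)=p(s)\preceq^* p(X')\preceq^* f(X')$, so $f$ is good.

\medskip
4. List each multiset as a word, in any order, and apply part~3.

\medskip
5. Suppose that $f:\beta\to\mathcal{P}(A)$ is not good. For each $X$, choose $g(X)\in f(X')$ which is above no element of $f(X)$. By (B2) we can let the choice depend only on $X|\beta^+$, so that $g$ is an $A$-pattern. Now $g(X)$ belongs to $f(X')$, while $g(X')$ is above no element of $f(X')$. Hence $g$ is not good, and $A$ is not bqo.
\end{proof}

For the applications, it is convenient to encode configurations rather than constraints. Given a map $w:\Gamma\to A$, we call a set $U\subseteq\Gamma$ {\em $w$-closed} if $\gamma_1\in U$ and $w(\gamma_1)\preceq w(\gamma_2)$ imply $\gamma_2\in U$. Arbitrary unions and intersections of $w$-closed sets are $w$-closed.

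\begin{corollary}
\label{closed:corollary}
Let $w$ map $\Gamma$ into a bqo. Then every constraint system whose constraints denote $w$-closed sets is bqo.
\end{corollary}
\begin{proof}
For $w$-closed sets, $w(U)\sqsubseteq w(V)$ implies $V\subseteq U$. Given a pattern $f$ of constraints, apply Theorem~\ref{main:theorem}(5) to the pattern $s\mapsto w(\den{f(s)})$.
\end{proof}

\section{Existential Zones}
\label{zones:section}
Consider a timed Petri net with a finite set $P$ of places. A {\em marking} is a finite multiset of {\em tokens}, each of which has a place and a nonnegative real {\em age}. An {\em existential zone} consists of places $p_1,\ldots,p_m$ and a matrix $D$, indexed by $0,\ldots,m$, whose entries are integers or $\infty$. We take $D(i,i)=0$. The zone denotes the markings which contain $m$ distinct tokens, in places $p_1,\ldots,p_m$, whose ages $x_1,\ldots,x_m$ satisfy
\[
x_i-x_j\leq D(i,j)\qquad\mbox{for all $i,j$, where $x_0=0$.}
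\]

Lemma~6.7 of \cite{AN04} states that existential zones are bqo. This cannot hold without a restriction on the matrices.

\begin{example}
Let $Z_n$ ask for a token of age at most $n$ in a fixed place. Then $\den{Z_j}\not\subseteq\den{Z_i}$ for all $i<j$, so the set of all existential zones is not wqo.
\end{example}

The argument in \cite{AN04} applies to zones which are unions of existential regions, for a fixed maximal constant. We prove the result for all such zones. We also give a condition on $D$ which suffices, and which the reachability algorithm preserves.

\paragraph{Regions and Bounded Zones}
Fix a natural number $c$ greater than all finite constants of the net. The {\em label} of a token consists of its place and of the set among
\[
\{0\},\ (0,1),\ \{1\},\ \ldots,\ (c-1,c),\ \{c\},\ (c,\infty)
\]
which contains its age. A token is {\em young} if its age is at most $c$. A {\em region} asks for finitely many distinct tokens with given labels, and prescribes how the fractional parts of the ages of the young ones compare. The existential regions of \cite{AN04} are unions of such regions.

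We call a zone {\em $c$-bounded} if, whenever $i\neq j$ and $D(i,j)<\infty$,
\[
D(i,0)\leq c\qquad\mbox{and}\qquad D(i,0)\leq c+D(i,j).
\]

\begin{theorem}
\label{zones:theorem}
Arbitrary unions of regions and $c$-bounded zones form a bqo under entailment. In particular, the existential zones which are $c$-bounded or are unions of regions are bqo, and hence wqo.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the finite set of labels. We encode a marking $M$ by a word $w(M)\in(\Lambda^\oplus)^*$. Its first letter collects the labels of the tokens which are not young. The other letters collect the labels of the young tokens, with one letter for each fractional part that occurs, in increasing order. By Theorem~\ref{main:theorem}, $(\Lambda^\oplus)^*$ is bqo. By Corollary~\ref{closed:corollary}, it suffices to show that regions and $c$-bounded zones are $w$-closed.

If $w(M_1)$ is below $w(M_2)$, then there is an injection from the tokens of $M_1$ to those of $M_2$ which preserves labels, and preserves comparisons between fractional parts of young tokens. Hence regions are $w$-closed.

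Suppose that tokens of $M_1$ with ages $x_1,\ldots,x_m$ satisfy a $c$-bounded zone. Let $y_1,\ldots,y_m$ be the ages of their images, and let $x_0=y_0=0$. Consider $i\neq j$ with $D(i,j)<\infty$. We have $x_i\leq D(i,0)\leq c$, and therefore $y_i\leq D(i,0)$. If $x_j\leq c$, then the inequality $x_i-x_j\leq D(i,j)$ depends only on the two integer parts and on how the fractional parts compare, so it also holds for $y_i,y_j$. If $x_j>c$, then $y_j>c$, and $y_i-y_j<D(i,0)-c\leq D(i,j)$. Thus $M_2$ satisfies the zone.
\end{proof}

The theorem also covers the existential DDDs of \cite{AN04} which denote such unions.

\paragraph{Remark on Computing Predecessors}
A zone which only bounds individual ages is $c$-bounded for large enough $c$. The targets for Fischer's protocol in \cite{AN04} are of this kind. The algorithm of \cite{AN04} builds new zones by five operations. Four of them clearly preserve $c$-boundedness: restricting an age to an interval of the net, adding a token with its age in such an interval, deleting a token, and setting each $D(0,i)$ to $0$.

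The fifth normalizes a nonempty zone. It replaces $D(i,j)$ by the least weight $\widetilde D(i,j)$ of a path from $i$ to $j$, where an edge $(k,l)$ has weight $D(k,l)$. Take a least path, of finite weight, from $i$ to $j\neq i$. Its first edge shows that $\widetilde D(i,0)\leq D(i,0)\leq c$. Redirecting its last edge to $0$ adds at most $c$ to the weight, so $\widetilde D(i,0)\leq c+\widetilde D(i,j)$. Hence the nonempty zones generated from a $c$-bounded target all lie in the bqo of Theorem~\ref{zones:theorem}.

\section{Broadcast Protocols}
\label{broadcast:section}
A configuration of a broadcast protocol is a multiset over a finite set of states, with multiplicities $x_1,\ldots,x_n$. The configurations are bqo by Theorem~\ref{main:theorem}. An inequality $a_1x_1+\cdots+a_nx_n\geq b$ with all $a_i\geq 0$ denotes an upward closed set. Corollary~\ref{closed:corollary}, with $w$ the identity, gives the following.

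\begin{theorem}
The constraints built from such inequalities by conjunction and disjunction are bqo. They include the systems {\bf AD}, {\bf NA}, and {\bf DV} considered in \cite{AN04}.
\end{theorem}

\section{Lossy Channel Systems}
\label{lcs:section}
The content of a channel is a word over a finite alphabet $\Sigma$, and $\Sigma^*$ is bqo by Theorem~\ref{main:theorem}. The system $\mathbb{L}_2$ of \cite{AN04} is generated from the constraints ``the letter $a$ occurs'' by conjunction, disjunction, and concatenation. These basic constraints denote upward closed sets, and all three operations preserve upward closure. Corollary~\ref{closed:corollary} applies again.

\begin{theorem}
The constraint system $\mathbb{L}_2$ is bqo.
\end{theorem}

\section{Integral Relational Automata}
\label{ira:section}
Here a configuration $\gamma$ assigns integers to a finite set $V$ of variables. Fix a finite set $C$ of integer constants, and put $\gamma(k)=k$ for $k\in C$. A {\em gap condition} has the form $d\leq y-x$, where $x,y\in V\cup C$ and $d\in\nat$.

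Let $w(\gamma)$ be the multiset over $(V\cup C)^2$ in which $(x,y)$ has multiplicity $\max(0,\gamma(y)-\gamma(x)+1)$. The gap condition $d\leq y-x$ says that this multiplicity is at least $d+1$, so it is $w$-closed. From Corollary~\ref{closed:corollary} we obtain the following.

\begin{theorem}
The constraints built from gap conditions by conjunction and disjunction are bqo.
\end{theorem}

Each constraint of the system $\mathbb{S}_1$ in \cite{AN04} is a conjunction of gap conditions. The theorem therefore covers all constraints of the system $\mathbb{S}_2$ there which are disjunctions of $\mathbb{S}_1$-constraints. As with zones, a restriction is necessary, since the sequence $x\leq 0,\ x\leq 1,\ \ldots$ violates wqo.

\section{Conclusions and Future Work}
\label{conclusion:section}
We have proved the closure properties on which the method of \cite{AN04} rests, using one partition lemma and a pointwise maximum of prefixes. The maximum exists because the prefixes of a word form a finite chain. A tree can grow in several places at once, so the argument does not carry over to trees as it stands. We leave open whether a similar argument can replace minimal bad arrays there too.

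\end{document}
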